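\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{index}
\newcommand{\mb}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dbar}{\overline{\partial}}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:}}{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof: }}{\hfill $\blacksquare$ \end{trivlist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Associative submanifolds with boundary\\ and the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
Let $Y$ be a compact associative submanifold of a topological $G_2$--manifold whose boundary lies in a coassociative $X$. Gayet and Witt showed that its infinitesimal deformations solve an elliptic boundary problem, whose index is that of a Cauchy--Riemann operator on $\partial Y$. We give a short proof by composing the boundary problem with itself. Up to a compact operator, the result is the Dirichlet problem for a laplacian, followed by a triangular matrix with diagonal $(\Id,\dbar,\Id)$. The method also covers $\psi$--positive boundary conditions.

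\section{Introduction}
The infinitesimal deformations of an associative submanifold form the kernel of a Dirac operator $\mb{D}$ on its normal bundle. This is due to McLean~\cite{mc98} for torsion--free $G_2$--structures and to Akbulut and Salur~\cite{aksa08} in general (see also~\cite{ga14}). On a closed associative the index vanishes. Gayet and Witt~\cite{gawi11} found that this changes for a compact associative $Y$ whose boundary may move in a coassociative $X$. They proved that the resulting boundary problem is elliptic, of index
\begin{equation}\label{formula}
\ind(X,Y)=\ind_{\C}\dbar_{\nu_X}=\sum_j\Big(\int_{\Sigma_j}c_1(\nu_X)+1-g_j\Big).
\end{equation}
Here $\nu_X$ is the normal bundle of $\partial Y$ in $X$, and $\Sigma_j$ runs through the components of $\partial Y$, of genus $g_j$. We refer to~\cite{ko19} for a survey of related problems.

\bigskip

The original proof runs parallel to that of Freed's index theorem for odd--dimensional manifolds with boundary (\cite{fr98}, Thm.~B). It draws on~\cite{bowo93} for the Calder\'on projector and its symbol, the Fredholm theory of elliptic boundary conditions, a formula comparing two such conditions, and the vanishing of the index for the half--spinor condition. The shortest route to~(\ref{formula}) that we know in the literature is the holographic index theorem of B\"ar, Brendle, Hanke and Wang (\cite{bbhw24}, Thm.~B.1), which expresses an index of this type as half the index of an operator on the boundary. Its proof uses the spectral decomposition of that operator to pass to non--local conditions of Atiyah--Patodi--Singer type. It rests on the theory of B\"ar and Ballmann~\cite{baba12} for the Fredholm property, the adjoints and the deformations of such conditions.

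\bigskip

In this paper we dispense with both theories. Let $\mb{B}s=0$ be the boundary condition. Composing $s\mapsto(\mb{D}s,\mb{B}s)$ with itself gives
$$
s\mapsto(\mb{D}^2s,\,\mb{B}\mb{D}s,\,\mb{B}s).
$$
The outer entries are the laplacian of $s$ and one half of its boundary values. Up to a compact operator and a term determined by these two entries, the middle one is $\dbar_{\nu_X}$ applied to the other half. The Dirichlet problem has index zero, so the composition is Fredholm of index $\ind_{\R}\dbar_{\nu_X}=2\ind_{\C}\dbar_{\nu_X}$. Dividing by two gives~(\ref{formula}). The Fredholm property and regularity of the original problem come out of the same argument. In Section~\ref{positive} we also recover the extension in~\cite{gawi11} to $\psi$--positive submanifolds $X$.

\bigskip

The geometric set--up of Section~\ref{geometry} is that of~\cite{gawi11}, and we reprove what we need of it. The squared problem is familiar from work on spectral asymptotics (e.g.~\cite{besa04}, Sec.~3.2). Reducing a second order problem to the boundary by means of the Dirichlet problem is classical too; Section~3 of~\cite{do18} is an instance in $G_2$--geometry. What we add is that here the reduction is triangular, with a differential operator on the diagonal, so that no pseudo--differential operator has to be examined. Besides Sobolev spaces and elementary Fredholm theory, the proof of~(\ref{formula}) uses only the Dirichlet problem for a laplacian and the Riemann--Roch theorem.

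\section{$G_2$--structures}
The facts quoted in this section can be found in~\cite{hala82}.

\subsection{Linear algebra}
On euclidean $\R^7$ consider the forms
$$
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\qquad\psi=\star\varphi.
$$
Define the cross product and the $\R^7$--valued $3$--form $\chi$ by $\langle x\times y,z\rangle=\varphi(x,y,z)$ and $\langle\chi(x,y,z),t\rangle=\psi(x,y,z,t)$. They are related by
\begin{equation}\label{chi}
\chi(x,y,z)=-x\times(y\times z)-\langle x,y\rangle z+\langle x,z\rangle y.
\end{equation}
A $4$--plane is {\em coassociative} if $\varphi$ vanishes on it, and a $3$--plane $E$ is {\em associative} if $\chi$ vanishes on it. Such an $E$ is closed under $\times$. We orient it by $\varphi$, so that $e_1\times e_2=e_3$ for each oriented orthonormal basis.

\bigskip

For $x\in E$, the formula $c(x)a=x\times a$ thus defines a skew--symmetric endomorphism of $E^\perp$. If $x,y\in E$ and $a\in E^\perp$, then~(\ref{chi}) gives
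\begin{equation}\label{chinormal}
\chi(a,x,y)=c(x\times y)a
\end{equation}
and $\chi(x,y,a)=-c(x)c(y)a-\langle x,y\rangle a$. Since $\chi$ is alternating,
\begin{equation}\label{clifford}
c(x)c(y)=-\langle x,y\rangle-c(x\times y).
\end{equation}
In particular, $a,\,c(e_1)a,\,c(e_2)a,\,c(e_3)a$ is an orthonormal basis of $E^\perp$ for each unit vector $a\in E^\perp$.

\subsection{$G_2$--manifolds}
A {\em topological $G_2$--manifold} is a $7$--manifold $M$ with a $3$--form which is pointwise isomorphic to $\varphi$. It inherits a riemannian metric and tensors $\times$, $\chi$ and $\psi$. No condition on the torsion is imposed. A submanifold is (co--)associative if all its tangent spaces are.

\section{The geometry of the boundary problem}\label{geometry}
Let $Y\subset M$ be a compact associative with normal bundle $\nu$. We write $\Sigma=\partial Y$; this surface need not be connected.

\subsection{The linearised equation}
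Let $\iota_t:Y\to M$ be a deformation of the inclusion with initial velocity $V$, and let $e_1,e_2,e_3$ be a local oriented orthonormal frame of $TY$. Associativity of $\iota_t(Y)$ means $\chi(d\iota_te_1,d\iota_te_2,d\iota_te_3)=0$. Differentiating at $t=0$ with the Levi--Civita connection $\nabla^g$, we obtain
$$
\sum_{\rm cyclic}\chi(\nabla^g_{e_1}V,e_2,e_3)+(\nabla^g_V\chi)(e_1,e_2,e_3)=0.
$$
Fields tangent to $Y$ satisfy this equation, since locally they only reparametrise $Y$. By~(\ref{chinormal}), it is therefore equivalent to $\mb{D}s=0$, where $s$ is the normal part of $V$ and
\begin{equation}\label{dirac}
\mb{D}s=\sum_{i=1}^3c(e_i)\nabla_{e_i}s+Zs.
\end{equation}
Here $\nabla$ is the normal connection and $Zs=(\nabla^g_s\chi)(e_1,e_2,e_3)$. This vector is normal, as $\langle Zs,e_i\rangle=(\nabla^g_s\psi)(e_1,e_2,e_3,e_i)=0$.

\bigskip

From now on $Z$ may be any smooth endomorphism of $\nu$. This covers the Dirac operator of any connection on $\nu$, in particular the one used in~\cite{gawi11}. By~(\ref{clifford}), the operator $\mb{D}^2-\nabla^*\nabla$ has order at most one.

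\subsection{The splitting along the boundary}
Suppose that $\Sigma$ lies in a coassociative $X$, and let $\nu_X$ be the orthogonal complement of $T\Sigma$ in $TX_{|\Sigma}$. Let $u$ be the inward unit normal of $\Sigma$ in $Y$. Then $J=u\times$ is a complex structure on both $T\Sigma$ and $\nu_{|\Sigma}$. We use local orthonormal frames $v,\,w=Jv$ of $T\Sigma$. On $\nu_{|\Sigma}$, equation~(\ref{clifford}) gives
\begin{equation}\label{frame}
J=c(u)=-c(v)c(w),\qquad c(w)=c(v)J.
\end{equation}

\begin{lem}\label{splitting}{\rm (cf.~\cite{gawi11}, Lemma 3.2)}
We have $\nu_X\subset\nu_{|\Sigma}$. If $\mu_X$ is its orthogonal complement in $\nu_{|\Sigma}$, then $c(\xi)$ interchanges $\nu_X$ and $\mu_X$ for every non--zero $\xi\in T\Sigma$, while $J$ preserves both.
\end{lem}
\begin{prf}
Let $a,a'\in\nu_X$. As $\varphi$ vanishes on $X$, we have $\langle u,a\rangle=\varphi(v,w,a)=0$, so $a\in\nu$. Likewise $\langle c(\xi)a,a'\rangle=\varphi(\xi,a,a')=0$. Both bundles have rank two and $c(\xi)^2=-|\xi|^2$, so $c(\xi)$ interchanges them. Hence $J=-c(v)c(w)$ preserves them.
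\end{prf}

For a section $s$ of $\nu$ over $Y$, we denote by $\mb{A}s$ and $\mb{B}s$ the components of $s_{|\Sigma}$ in $\nu_X$ and $\mu_X$. The linearisation of the condition $\iota_t(\Sigma)\subset X$ is $V_{|\Sigma}\in T\Sigma\oplus\nu_X$. Dividing out the fields tangent to $Y$, we get

\begin{cor}\label{zariski}
The infinitesimal associative deformations of $Y$ with boundary in $X$ are the sections $s\in C^\infty(Y,\nu)$ with $\mb{D}s=0$ and $\mb{B}s=0$.
\end{cor}

Choose a complex--linear connection $\nabla^X$ on the line bundle $(\nu_X,J)$. Its $(0,1)$--part is a Cauchy--Riemann operator $\dbar_{\nu_X}$. Put
$$
\mb{P}=c(v)\nabla^X_v+c(w)\nabla^X_w:\;C^\infty(\Sigma,\nu_X)\to C^\infty(\Sigma,\mu_X).
$$

\begin{lem}\label{cr}
The operator $\mb{P}$ is $\dbar_{\nu_X}$ followed by an isomorphism of real vector bundles.
\end{lem}
\begin{prf}
For a $\nu_X$--valued $1$--form $\alpha$ on $\Sigma$, equation~(\ref{frame}) gives
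$$
c(v)\alpha(v)+c(w)\alpha(w)=c(v)\big(\alpha(v)+J\alpha(Jv)\big)=2c(v)\alpha^{0,1}(v).
$$
The left hand side is independent of the frame. The right hand side depends only on $\alpha^{0,1}$, and maps the $(0,1)$--forms isomorphically onto $\mu_X$. Now take $\alpha=\nabla^Xa$.
\end{prf}

\section{Ellipticity and index}
We first make the notion of ellipticity precise. Along $\Sigma$ we can write $\mb{D}=J(\nabla_u+\mb{R})$, where $\mb{R}$ involves only tangential derivatives. By~(\ref{clifford}), the symbol of $\mb{R}$ at a unit vector $\xi\in T\Sigma$ is the involution
$$
\rho(\xi)=iJ^{-1}c(\xi)=i\,c(J\xi)
$$
of the complexified bundle $\nu^\C$.

\begin{definition}
{\rm The operator $\mb{B}$ is a {\em local elliptic boundary condition} for $\mb{D}$ if, for every unit $\xi\in T\Sigma$, it maps the $(+1)$--eigenspace of $\rho(\xi)$ isomorphically onto $\mu_X^\C$.}
\end{definition}

This is the Lopatinski--Shapiro condition. It is also the condition used in~\cite{bowo93} and~\cite{gawi11}, where the same eigenspace appears as the range of the symbol of the Calder\'on projector.

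\bigskip

Next we list the analytic tools. We use the Sobolev spaces $H^k$, together with the trace and Rellich theorems. Indices are taken over $\R$ unless marked otherwise. A bounded operator between Hilbert spaces is Fredholm if its kernel and cokernel are finite--dimensional, and its range is then closed. Compact perturbations change neither this property nor the index. If two of $S$, $T$ and $ST$ are Fredholm, so is the third, and $\ind ST=\ind S+\ind T$. The only boundary problem we take as known is the following.

\begin{thm}\label{dirichlet}{\rm (Dirichlet problem, cf.~\cite{ta11}, Ch.~5, Sec.~1)}
For every integer $k\geq1$, the map $s\mapsto(\nabla^*\nabla s+s,\,s_{|\Sigma})$ is an isomorphism
$$
H^{k+1}(Y,\nu)\to H^{k-1}(Y,\nu)\oplus H^{k+1/2}(\Sigma,\nu).
$$
\end{thm}

The bundle causes no extra difficulty here. The Riesz representation theorem gives a unique weak solution. Its regularity follows inductively from the scalar case, since in a local trivialisation $\nabla^*\nabla$ is the scalar laplacian plus terms of lower order.

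\bigskip

On the closed surface $\Sigma$ we use the Riemann--Roch theorem: $\dbar_{\nu_X}:H^{k+1/2}\to H^{k-1/2}$ is Fredholm, and its complex index is the sum in~(\ref{formula}), whatever $k$ is. By Lemma~\ref{cr}, $\mb{P}$ is then Fredholm with
\begin{equation}\label{indexP}
\ind\mb{P}=2\ind_\C\dbar_{\nu_X}.
\end{equation}

\bigskip

For integers $k\geq1$, the problem in Corollary~\ref{zariski} defines bounded operators
$$
\mb{T}_k:H^k(Y,\nu)\to H^{k-1}(Y,\nu)\oplus H^{k-1/2}(\Sigma,\mu_X),\qquad s\mapsto(\mb{D}s,\mb{B}s).
$$
We can now prove the theorem of Gayet and Witt (\cite{gawi11}, Thm.~4.4).

\begin{thm}\label{main}
The operator $\mb{B}$ is a local elliptic boundary condition for $\mb{D}$. Each $\mb{T}_k$ is Fredholm with
$$
\ind\mb{T}_k=\ind_\C\dbar_{\nu_X},
$$
and a section $s\in H^1(Y,\nu)$ is smooth whenever $\mb{D}s$ and $\mb{B}s$ are.
\end{thm}
\begin{prf}
{\em Step 1: the symbol.} By Lemma~\ref{splitting}, $\nu^\C=\nu_X^\C\oplus\rho(\xi)\nu_X^\C$. The $(+1)$--eigenspace of $\rho(\xi)$ is therefore $\{a+\rho(\xi)a\,|\,a\in\nu_X^\C\}$. This is a complement of the kernel $\nu_X^\C$ of the projection onto $\mu_X^\C$, which proves the first claim. (This is the usual argument for chiral boundary conditions, cf.~\cite{baba12}. The remaining steps do not depend on it.)

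\bigskip

{\em Step 2: the square.} Fix $k\geq1$. We write $\equiv$ between two expressions in $s\in H^{k+1}(Y,\nu)$ if they differ by a compact operator applied to $s$. Consider
$$
\mb{S}s=(\mb{T}_k\oplus\Id)\,\mb{T}_{k+1}s=(\mb{D}^2s,\,\mb{B}\mb{D}s,\,\mb{B}s),\qquad
\mb{E}s=(\mb{D}^2s,\,\mb{A}s,\,\mb{B}s).
$$
The middle entries lie in $H^{k-1/2}(\Sigma,\mu_X)$ and $H^{k+1/2}(\Sigma,\nu_X)$ respectively. The operator $\mb{E}$ is a compact perturbation of the isomorphism in Theorem~\ref{dirichlet}. So it is Fredholm of index zero, and $s\equiv\mb{G}\mb{E}s$, where $\mb{G}$ is the inverse of that isomorphism.

Extend the projection of $\nu_{|\Sigma}$ onto $\mu_X$ to an arbitrary smooth endomorphism $\Pi$ of $\nu$ over $Y$. We compute $\mb{B}\mb{D}$ on each summand of $s=(1-\Pi)s+\Pi s$.

In $\mb{B}\mb{D}(1-\Pi)s$, the coefficient of $\nabla_xs$ is $\Pi c(x)(1-\Pi)$, for $x=u,v,w$. By Lemma~\ref{splitting} this vanishes for $x=u$ and equals $c(x)(1-\Pi)$ for $x=v,w$. Terms of order zero in $s_{|\Sigma}\in H^{k+1/2}$ are compact with values in $H^{k-1/2}$. Hence
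\begin{equation}\label{diagonal}
\mb{B}\mb{D}(1-\Pi)s\equiv\mb{P}\mb{A}s.
\end{equation}
Since $\mb{D}^2$ has scalar principal symbol, $[\mb{D}^2,\Pi]$ has order at most one, so it is compact from $H^{k+1}$ to $H^{k-1}$. Hence
\begin{equation}\label{offdiagonal}
\Pi s\equiv\mb{G}\mb{E}\Pi s=\mb{G}(\mb{D}^2\Pi s,\,0,\,\mb{B}s)\equiv\mb{G}(\Pi\mb{D}^2s,\,0,\,\mb{B}s).
\end{equation}
Define bounded operators by $\mb{F}_1f=\mb{B}\mb{D}\mb{G}(\Pi f,0,0)$ and $\mb{F}_2b=\mb{B}\mb{D}\mb{G}(0,0,b)$. Then~(\ref{diagonal}) and~(\ref{offdiagonal}) give
$$
\mb{S}s\equiv\begin{pmatrix}\Id&0&0\\ \mb{F}_1&\mb{P}&\mb{F}_2\\ 0&0&\Id\end{pmatrix}\mb{E}s.
$$
The matrix is $\Id\oplus\mb{P}\oplus\Id$ followed by the invertible map $(f,h,b)\mapsto(f,\,h+\mb{F}_1f+\mb{F}_2b,\,b)$. Thus $\mb{S}$ is Fredholm and $\ind\mb{S}=\ind\mb{P}$.

\bigskip

{\em Step 3: division by two.} Since $(\mb{T}_k\oplus\Id)\mb{T}_{k+1}$ is Fredholm, $\ker\mb{T}_{k+1}$ and $\coker\mb{T}_k$ are finite--dimensional for all $k\geq1$. So $\mb{T}_k$ is Fredholm for $k\geq2$. The same follows for $\mb{T}_1$, because $(\mb{T}_1\oplus\Id)\mb{T}_2$ and $\mb{T}_2$ are Fredholm. By~(\ref{indexP}), the indices $i_k=\ind\mb{T}_k$ satisfy
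\begin{equation}\label{sum}
i_k+i_{k+1}=2\ind_\C\dbar_{\nu_X}.
\end{equation}
The natural map $\ker\mb{T}_{k+1}\to\ker\mb{T}_k$ is injective. The natural map $\coker\mb{T}_{k+1}\to\coker\mb{T}_k$ has dense image in a finite--dimensional space, so it is surjective. Therefore $i_{k+1}\leq i_k$, with equality only if both maps are bijective. But~(\ref{sum}) implies $i_{k+2}=i_k$. Hence all the $i_k$ are equal, and their value is $\ind_\C\dbar_{\nu_X}$.

In particular both maps are bijective. Suppose that $s\in H^k$ and that $\mb{T}_ks$ is smooth. By injectivity on cokernels, $\mb{T}_ks=\mb{T}_{k+1}s'$ for some $s'\in H^{k+1}$. Then $s-s'\in\ker\mb{T}_k=\ker\mb{T}_{k+1}$, so $s\in H^{k+1}$. By induction $s$ is smooth.
\end{prf}

By regularity and density, the operator $s\mapsto(\mb{D}s,\mb{B}s)$ on smooth sections has the same kernel and cokernel as each $\mb{T}_k$. Its real index is the complex index of its complexification, which is denoted by $\ind(X,Y)$ in~\cite{gawi11}. Thus we have proved

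\begin{cor}
If $\partial Y$ has components $\Sigma_j$ of genus $g_j$, then
$$
\ind(X,Y)=\sum_j\Big(\int_{\Sigma_j}c_1(\nu_X)+1-g_j\Big).
$$
\end{cor}

\begin{rmk}
The submanifold $X$ entered the proof of Theorem~\ref{main} only through Lemma~\ref{splitting}. Any $J$--complex line subbundle of $\nu_{|\Sigma}$ has the properties stated there, for it is locally spanned by $a$ and $Ja$, and its complement by $c(v)a$ and $c(w)a$. The theorem therefore holds with any such subbundle in place of $\nu_X$.
\end{rmk}

\section{$\psi$--positive boundary conditions}\label{positive}
Gayet and Witt also treat the following larger class of submanifolds.

\begin{definition}
{\rm An oriented $4$--submanifold $X\subset M$ is {\em $\psi$--positive} if $\psi$ restricts to a positive volume form on $X$.}
\end{definition}

Let $L\subset\nu_{|\Sigma}$ be an oriented subbundle of rank two, with local oriented orthonormal frame $a,a'$. The formula $\langle n,x\rangle=\langle c(x)a,a'\rangle$ defines a section $n$ of $TY_{|\Sigma}$ which is independent of the frame. Expanding $a'$ in the basis $a,\,c(e_i)a$ shows that $|n|=1$ and $a'=c(n)a$. So $c(n)$ restricts to the complex structure of $L$ given by its metric and orientation, and this property determines $n$. We call $n$ the {\em axis} of $L$, and we call $L$ {\em positive} if $\langle n,u\rangle>0$.

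\begin{lem}
If $\Sigma$ lies in a $\psi$--positive $X$, then orthogonal projection to $\nu$ maps the oriented bundle $TX_{|\Sigma}/T\Sigma$ isomorphically onto a positive subbundle $\nu_X$.
\end{lem}
\begin{prf}
Let $v,w,x,x'$ be an oriented basis of $T_pX$, and let $a,a'$ be the components of $x,x'$ in $\nu$. The form $\psi$ vanishes when three of its arguments are tangent to $Y$. With~(\ref{chinormal}) we get
$$
0<\psi(v,w,x,x')=\psi(v,w,a,a')=\langle c(u)a,a'\rangle.
$$
So $a$ and $a'$ are linearly independent. If we choose $x,x'$ such that $a,a'$ are orthonormal, the right hand side is $\langle n,u\rangle$.
\end{prf}

As before, let $\mb{B}s$ be the component of $s_{|\Sigma}$ orthogonal to $\nu_X$. The sections with $\mb{B}s=0$ are precisely the normal parts of the fields $V$ with $V_{|\Sigma}\in TX$, so Corollary~\ref{zariski} remains valid.

\begin{prp}{\rm (cf.~\cite{gawi11}, Prop.~5.4)}
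Theorem~\ref{main} holds for $\psi$--positive $X$, where $\nu_X$ carries the complex structure given by its orientation.
\end{prp}
\begin{prf}
We prove this for any positive subbundle $L$ in place of $\nu_X$, and write $\mb{T}^L_k$ for the corresponding operators. If $a\neq0$ and $c(x)a$ both lie in $L$, then $c(x)a$ is a multiple of $c(n)a$, so $x$ is a multiple of $n$. As $n\notin T\Sigma$, this shows that
\begin{equation}\label{transversal}
\nu_{|\Sigma}=L\oplus c(\xi)L\quad\mbox{for all non--zero }\xi\in T\Sigma.
\end{equation}
This is all that Step~1 requires. Since $J$ anticommutes with $c(\xi)$, the bundle $JL$ satisfies~(\ref{transversal}) as well.

\bigskip

In Step~2 we take $\mb{S}=(\mb{T}^{JL}_k\oplus\Id)\mb{T}^L_{k+1}$. Its middle entry is $\mb{B}'\mb{D}s$, where $\mb{B}'$ is the orthogonal projection with kernel $JL$. Replace $\mb{P}$ by $\mb{P}'=\mb{B}'\big(c(v)\nabla^L_v+c(w)\nabla^L_w\big)$ for some connection $\nabla^L$ on $L$. The symbol $i\mb{B}'c(\xi)=i\mb{B}'Jc(J\xi)$ is injective on $L$ by~(\ref{transversal}). So $\mb{P}'$ is elliptic on the closed surface $\Sigma$, hence Fredholm with index independent of $k$. As $\mb{B}'J$ vanishes on $L$, the normal derivative drops out again, and~(\ref{diagonal}) becomes $\mb{B}'\mb{D}(1-\Pi)s\equiv\mb{P}'\mb{A}s$. Equation~(\ref{offdiagonal}) is unchanged. Thus $\mb{S}$ is Fredholm of index $\ind\mb{P}'$.

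The same argument applies with $L$ and $JL$ interchanged. As in Step~3, all $\mb{T}^L_k$ and $\mb{T}^{JL}_k$ are then Fredholm, with indices non--increasing in $k$. Since $\ind\mb{T}^L_k+\ind\mb{T}^{JL}_{k+1}$ is independent of $k$, so is $\ind\mb{T}^L_k$. Regularity follows as before.

\bigskip

To find the index, put $m_t=n+tu$ and $L_t=c(m_t)L$ for $0\leq t\leq1$. By~(\ref{clifford}), $c(m_t)$ is conformal and $c(m_t)c(n)c(m_t)^{-1}=c(n_t)$, where
$$
|m_t|^2\,n_t=2\langle n,m_t\rangle m_t-|m_t|^2n=(1-t^2)\,n+2t\big(1+t\langle n,u\rangle\big)u.
$$
With the orientation transported from $L$, the bundle $L_t$ thus has axis $n_t$ and is positive. We have $L_0=L$ and $n_1=u$, so $c(m_1)$ is a complex isomorphism from $L$ to $(L_1,J)$. The operators $s\mapsto\big(\mb{D}s,\,\mb{B}\,c(m_t)^{-1}s_{|\Sigma}\big)$ form a norm--continuous path, and each is $\mb{T}^{L_t}_k$ followed by an isomorphism. Hence they are Fredholm of constant index. Applying Theorem~\ref{main} to $L_1$, as the remark above allows, we obtain
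$$
\ind\mb{T}^L_k=\ind\mb{T}^{L_1}_k=\ind_\C\dbar_{L_1}=\ind_\C\dbar_L.
$$
\end{prf}

\end{document}
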